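\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Unitary multicritical points of the ferromagnetic matrix chain}

\bigskip
{\bf Abstract}
\end{center}

We determine the critical behaviour of the open chain of $n$ matrices with positive quartic weights, which describes a ferromagnet with $n$ spin values on random planar maps. We prove that its string susceptibility exponent is always $-1/m$, with $m$ an integer between $2$ and $n+1$, and that $m=n+1$ is attained for every $n$. The spectral curve always scales to the Chebyshev curve of the unitary $(m,m+1)$ minimal model. At the symmetric points with $m=n+1$ we also obtain the exponent of the magnetization, which is the one predicted by Landau--Ginzburg theory and the KPZ formula.

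\section{Introduction}

Matrix integrals have served to count maps since \cite{BIPZ}, and integrals over several matrices count maps that carry spins. The partition function of rooted planar maps of size $N$ typically behaves as $T_c^{-N}N^{\gamma-2}$. According to \cite{KPZ}, the exponent $\gamma$ detects the conformal field theory of the spins, and the unitary minimal model $(m,m+1)$ gives $\gamma=-1/m$. According to Zamolodchikov \cite{Zam}, this minimal model describes the point where $m-1$ phases of a scalar ferromagnet merge. One therefore expects that $m-1$ spin values are both necessary and sufficient to produce it.

The matrix chain is a natural place to test this. Choose spin values $h_1<\dots<h_n$ and weights $g_1,\dots,g_n>0$, and let
\begin{equation}\label{ZN}
Z_N=\sum_{\text{maps}}\ \sum_{\sigma}\ \prod_{\text{vertices }v}g_{\sigma(v)}\prod_{\text{edges }vw}e^{-|h_{\sigma(v)}-h_{\sigma(w)}|}.
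\end{equation}
The sum runs over rooted 4-regular planar maps with $N$ vertices, and $\sigma$ gives each vertex a color in $\{1,\dots,n\}$. The matrix $(e^{-|h_k-h_l|})$ has a tridiagonal inverse, so that \eqref{ZN} counts the planar diagrams of an open chain of $n$ matrices.

For $n=1$ this is pure gravity. For $n=2$ it is the Ising model, solved in \cite{Kaz,BK} and rigorously in \cite{BMS,DHL}. The proposal that longer chains produce all the minimal models is due to Douglas \cite{Dou}, and a point with the $(4,5)$ string equation was found for three matrices in \cite{KO}.

For general $n$, formal arguments leave two difficulties. First, the couplings that solve the multicriticality equations need not be positive, and the resulting singularity need not be the one that governs $Z_N$. Daul, Kazakov and Kostov \cite{DKK} constructed $(m,m+1)$ singularities in the two-matrix model for all $m$, and observed that for $m=4$ another singularity is met first. Second, they found that the scaling equation has exotic solutions besides the Chebyshev one, and left open the classification of scaling behaviours. Positive weights are known to give the exponents $-1/m$ in other systems, namely height and loop models \cite{Kos,BBG} and, for $m=3,4$, hard particles \cite{BDG}. For the ferromagnet \eqref{ZN}, to our knowledge, neither the list of possible exponents nor the existence of the multicritical points was established for general $n$.

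\medskip
Here we answer both questions. We prove the following.

\begin{itemize}
\item[\bf (I)] {\it For every choice of $h$ and $g$ there are constants $C,T_c>0$ and an integer $m$ such that}
\begin{equation}\label{main}
Z_N\sim C\,T_c^{-N}N^{-2-1/m},\qquad 2\le m\le n+1 .
\end{equation}
\item[\bf (II)] {\it The integer $m$ is the highest order of a cusp of the critical spectral curve. Near any cusp of order $m$, the rescaled curve converges to $(w^m+w^{-m},\,w^{m+1}+w^{-m-1})$, in the sense of \eqref{scal} and \eqref{cheb}.}
\item[\bf (III)] {\it For every $n$ there are $h$ and $g$ with $m=n+1$. They can be chosen symmetric, meaning that $h_{n+1-k}=-h_k$ and $g_{n+1-k}=g_k$.}
\item[\bf (IV)] {\it At every symmetric point with $m=n+1\ge3$, the magnetization $\mathcal M=\sum_v h_{\sigma(v)}$ satisfies $\langle\mathcal M^2\rangle_N\sim C'N^{2-1/m}$ with $C'>0$, the average being taken with the weights \eqref{ZN}.}
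\end{itemize}

In \cite{Zam} the order parameter has conformal weight $3/(4m(m+1))$. The KPZ formula turns this into $\Delta=1/(2m)$ and predicts $\langle\mathcal M^2\rangle_N\asymp N^{2-2\Delta}$, in agreement with (IV).

\bigskip
\noindent{\bf Outline of the article:}
\begin{itemize}
\item Section \ref{S:not} defines the generating series and the spectral curve.
\item Section \ref{S:eq} relates the two, and derives a loop equation with positive coefficients for each color.
\item Section \ref{S:geo} studies spectral curves that carry $n$ nested arcs, one for each eigenvalue density.
\item Section \ref{S:sol} shows that these arcs persist until a cusp appears.
\item Section \ref{S:crit} classifies the cusps and proves (I) and (II).
\item Section \ref{S:multi} makes $n$ cusps collide, by a fixed point argument, and proves (III) and (IV).
\item Section \ref{S:concl} concludes.
\end{itemize}

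\section{Notations and definitions}\label{S:not}

\subsection{Generating series}

From now on we allow $h_1\le\dots\le h_n$, and $g_k\ge0$ not all zero. We put $\lambda_k=e^{h_k}$ and $G_{kl}=e^{-|h_k-h_l|}$. With a weight $T$ per face, the series of rooted and of unrooted maps are
\begin{equation}
Z(T)=\sum_{N\ge1}Z_NT^{N+2},\qquad F(T)=\sum_{N\ge1}\frac{Z_N}{4N}\,T^{N+2}.
\end{equation}
Their radius of convergence $T_c$ is positive and finite, by comparison with maps without spins.

Let $W_{k,j}(T)$ be the series of rooted planar maps whose root vertex has degree $j$, color $k$ and weight $1$, all other vertices being 4-valent and weighted as before. Thus $W_{k,0}=T$, $W_{k,j}=0$ for odd $j$, and $Z=\sum_kg_kW_{k,4}$.

We often use Pringsheim's theorem in the following form. If a convergent series has nonnegative coefficients and continues analytically along $(0,T_*)$, then its radius is at least $T_*$.

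\subsection{The spectral curve}

A {\it curve} at $T>0$ is a family of odd real Laurent polynomials $u_0,\dots,u_n$, $v_0,\dots,v_n$, $x_1,\dots,x_n$ in $z$ such that
\begin{equation}\label{shear}
x_k=\frac{u_{k-1}}{\lambda_k}+\lambda_kv_{k-1},\qquad u_k=u_{k-1}+\lambda_kg_kx_k^3,\qquad v_k=v_{k-1}-\frac{g_k}{\lambda_k}x_k^3,
\end{equation}
\begin{equation}\label{bc}
u_0=\frac Tz+O(z^{-3}),\quad v_0=z+O(z^{-1})\quad(z\to\infty),\qquad
u_n=\frac Rz+O(z),\quad v_n=O(z)\quad(z\to0),
\end{equation}
for some constant $R$. Note that also $x_k=u_k/\lambda_k+\lambda_kv_k$. Up to linear changes of coordinates, this is the genus zero spectral curve of the chain \cite{Eyn,EP}.

Each step $(u_{k-1},v_{k-1})\mapsto(u_k,v_k)$ is an area preserving polynomial automorphism. Hence the residue of $u_k\,dv_k$ does not depend on $k$, and
\begin{equation}\label{area}
\frac1{2\pi i}\oint u_k\,dv_k=T=R\,v_n'(0).
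\end{equation}
The order of vanishing of the vector $(u_k,v_k)(z)-(u_k,v_k)(z_c)$ at a point $z_c\in\CC^*$ does not depend on $k$ either. If this order $m$ is at least $2$, we call $z_c$ a {\it cusp of order $m$}.

Let brackets select powers of $z$. The conditions \eqref{bc} say that
\[
u_0=\frac Tz-\sum_l\lambda_lg_l[x_l^3]_{\le-3},\qquad v_n=z-\sum_l\frac{g_l}{\lambda_l}[x_l^3]_{\ge1}.
\]
So a curve is the same thing as a solution of
\begin{equation}\label{fix}
x_k=\lambda_kz+\frac{T}{\lambda_kz}+\sum_lg_l\Big(G_{kl}\,x_l^3-\frac{\lambda_k}{\lambda_l}[x_l^3]_{\ge1}-\frac{\lambda_l}{\lambda_k}[x_l^3]_{\le-3}\Big).
\end{equation}
In the sum, positive powers come only from $l<k$, and powers $\le-3$ only from $l>k$. The exponents of $x_k$ therefore lie in $[-3^{n-k},3^{k-1}]$, and \eqref{fix} is a finite polynomial system with as many equations as unknowns. It has a unique solution in formal power series in $g$.

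\section{Planar equations}\label{S:eq}

\subsection{The formal solution}

{\it The formal solution of \eqref{fix} satisfies}
\begin{equation}\label{formal}
\partial_TW_{k,j}=[z^0]\,x_k^j,\qquad \partial_T^2F=\log(R/T).
\end{equation}

This is the classical solution of the chain by biorthogonal polynomials. We recall the derivation in our normalization. Let $M_k$ be centered Gaussian Hermitian matrices of size $\cN$, with $\mathbb E(M_k)_{ab}(M_l)_{cd}=\hbar G_{kl}\delta_{ad}\delta_{bc}$. Let $\mathsf u,\mathsf v$ be the semi-infinite matrices whose only nonzero entries are $\mathsf v_{i,i+1}=1$ and $\mathsf u_{i+1,i}=\hbar(i+1)$, for $i\ge0$. Then $[\mathsf v,\mathsf u]=\hbar$. Put $\mathsf x_k=\mathsf u/\lambda_k+\lambda_k\mathsf v$. In the basis of Hermite polynomials, the formula of Chadha, Mahoux and Mehta \cite{CMM} states that, for formal potentials $\phi_k$,
\begin{equation}\label{CMM}
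\mathcal Z_\cN:=\mathbb E\prod_ke^{\tr\phi_k(M_k)}=\det\big((\mathsf A_n)_{ij}\big)_{0\le i,j<\cN},\qquad \mathsf A_k=e^{\phi_1(\mathsf x_1)}\cdots e^{\phi_k(\mathsf x_k)}.
\end{equation}
Take $\phi_k=g_kx^4/4\hbar$. Factor $\mathsf A_n=\mathsf L\mathsf U$, with $\mathsf L$ lower unitriangular and $\mathsf U$ upper triangular. At each order in $g$, these matrices have finitely many nonzero diagonals, all of them even.

Let $\hat u_k,\hat v_k,\hat x_k$ be the images of $\mathsf u,\mathsf v,\mathsf x_k$ under $\mathsf y\mapsto\mathsf L^{-1}\mathsf A_k\,\mathsf y\,\mathsf A_k^{-1}\mathsf L$. By the commutation relation they satisfy \eqref{shear}. Moreover
\[
\hat u_0=\mathsf L^{-1}\mathsf u\mathsf L,\qquad \hat v_0=\mathsf L^{-1}\mathsf v\mathsf L,\qquad \hat u_n=\mathsf U\mathsf u\mathsf U^{-1},\qquad \hat v_n=\mathsf U\mathsf v\mathsf U^{-1},
\]
which gives the analogue of \eqref{bc} with diagonals in place of powers of $z$. So the $\hat x_k$ satisfy \eqref{fix}, with $z$ and $T/z$ replaced by $\mathsf v$ and $\mathsf u$. By induction, each order of $\hat x_k$ is a combination of words in $\mathsf u,\mathsf v$, whose commutative image is the same order of $x_k$. In row $i$, a word with $s$ letters $\mathsf u$ has the entry $(\hbar i)^s+O(\hbar)$.

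Finally \eqref{CMM} gives
\[
\langle\tr M_k^j\rangle=\sum_{i<\cN}(\hat x_k^j)_{ii},\qquad (\hat u_n)_{i,i-1}=\hbar i\,\frac{\mathcal Z_{i+1}\mathcal Z_{i-1}}{\mathcal Z_i^2}.
\]
By Wick's theorem, $\hbar\langle\tr M_k^j\rangle$ and $\hbar^2\log\mathcal Z_\cN$ are at each order polynomials in $T=\hbar\cN$ and $\hbar^2$, which reduce to $W_{k,j}$ and $F$ at $\hbar=0$. Letting $\hbar\to0$ at fixed $T$ yields \eqref{formal}.

\subsection{Variations of the curve}\label{S:var}

Consider an infinitesimal variation $\delta$ of a curve, of $T$ and of $g$, at fixed $h$. Put $H=\frac14\sum_l\delta g_l\,x_l^4$, and let $H_+$ and $H_-$ be its parts with positive and negative powers. Then
\begin{equation}\label{var}
\Omega_k:=\delta u_k\,v_k'-u_k'\,\delta v_k=\frac{\delta T}z+H_+'-\sum_{l>k}\delta g_l\,x_l^3x_l' .
\end{equation}
To see this we transport the variation along the chain, as Eynard and Prats Ferrer do in \cite{EP}. By \eqref{shear}, $\Omega_k-\Omega_{k-1}=\delta g_k\,x_k^3x_k'$. By \eqref{bc}, $\Omega_0=\delta T/z+O(z^{-3})$ at infinity and $\Omega_n=O(1/z)$ at zero. These facts determine $\Omega_k$.

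It follows that {\it the Jacobian of \eqref{fix} is invertible at a curve without cusps.} Indeed, a vector of its kernel is a variation with $\Omega_k=0$. In the absence of cusps this means $(\delta u_k,\delta v_k)=f\cdot(u_k',v_k')$, with one Laurent polynomial $f$ for all $k$. Now $f=\delta v_0/v_0'$ vanishes at infinity and $f=\delta v_n/v_n'$ vanishes at zero, so $f=0$.

\subsection{A positive loop equation}

{\it For each color $k$ there are series $t_2(T),t_4(T),\dots$ with nonnegative coefficients, such that $t_4(0)\ge g_k$, $t_l(T)\le C^l$ for small $T$, and for odd $j$}
\begin{equation}\label{loop}
W_{k,j+1}=\sum_{i=0}^{j-1}W_{k,i}W_{k,j-1-i}+\sum_lt_l\,W_{k,j+l-1}.
\end{equation}

The proof is a variant of the gasket decomposition \cite{BBG}. An edge between colors $a$ and $b$ is declared either blue, with weight $G_{ak}G_{kb}$, or red, with weight $G_{ab}-G_{ak}G_{kb}$. The latter is nonnegative by the triangle inequality. We attach the two factors of a blue weight to the two half-edges. All edges at the root vertex are blue, and its half-edges have weight $1$.

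If the root edge is a loop, its removal gives the first sum. Otherwise it leads to a connected component $K$ of the red subgraph, possibly a single vertex, and the root vertex lies in a face $f$ of $K$. Call {\it blob} the union of $K$, of the contents of its other faces, and of the $l$ blue half-edges of $K$ that point into $f$. Contracting the blob and the root edge gives an arbitrary map with root degree $j+l-1$. Knowing the blob, this operation can be reversed. Thus \eqref{loop} holds, with $t_l$ the series of blobs with $l$ legs, one of them marked.

By Euler's formula, a blob with $r$ inner faces has $r+l/2-1$ vertices. So $l$ is even, and $t_l\le C^l$ for small $T$. A single vertex of color $k$ contributes $g_k$ to $t_4$.

\medskip
Erasing a root vertex of degree $2$, and using $G_{ak}G_{kb}\le G_{ab}$ again, we also get coefficientwise
\begin{equation}\label{W2}
T^2\le W_{k,2}\le T^2+\sum_lg_lW_{l,4}.
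\end{equation}

\section{Real geometry of the spectral curve}\label{S:geo}

\subsection{Admissible curves}\label{S:adm}

Let $\HH$ be the open upper half-plane. We call a curve {\it admissible} if for $k=1,\dots,n$ there is a simple arc $\Gamma_k\subset\overline\HH\setminus\{0\}$, from a point $b_k>0$ to $-b_k$, such that:
\begin{itemize}
\item[\it i)] $x_k$ maps $\Gamma_k$ homeomorphically onto $[-e_k,e_k]$, where $e_k=x_k(b_k)>0$;
\item[\it ii)] the function $\rho_k$, defined by $\pi\rho_k(x_k(z))=\lambda_k\im v_k(z)$ for $z\in\Gamma_k$, is positive on $(-e_k,e_k)$;
\item[\it iii)] the Jordan domains $D_k$, bounded by $\Gamma_k$ and its complex conjugate, satisfy $D_1\supset\dots\supset D_n$.
\end{itemize}
Related pictures underlie the hydrodynamic description of coupled matrices \cite{Mat,Gui}. Integrating along $\partial D_k$ gives
\begin{equation}\label{mom}
\int x^j\rho_k(x)\,dx=-\frac{\lambda_k}{2\pi i}\oint x_k^j\,v_k\,dx_k .
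\end{equation}

Let $S_k=\HH\cap D_k\setminus\overline{D_{k+1}}$ for $0\le k\le n$, with $D_0=\CC$ and $D_{n+1}=\emptyset$. Then
\begin{equation}\label{sign}
\im u_k<0<\im v_k,\qquad \im x_k<0<\im x_{k+1}\qquad\text{on }S_k,
\end{equation}
where the conditions on $x_0$ and $x_{n+1}$ are omitted. Indeed, on $\Gamma_k$ we have
\begin{equation}\label{onG}
\im u_{k-1}=\im u_k=-\pi\lambda_k\rho_k,\qquad \im v_{k-1}=\im v_k=\pi\rho_k/\lambda_k .
\end{equation}
So the weak inequalities hold on $\partial S_k$, and we apply the maximum principle. At $z=\infty$ we use \eqref{bc}. At $z=0$ we first treat $v_n$. This gives $v_n'(0)\ge0$, hence $R>0$ by \eqref{area}, and so the poles of $u_n$ and $x_n$ have the required sign.

If $h_k<h_{k+1}$, then $\im x_{k+1}>0$ on $\Gamma_k\cap\HH$, so $\Gamma_k$ and $\Gamma_{k+1}$ can meet only at their endpoints. If $h_k=h_{k+1}$, then $x_k=x_{k+1}$, so $S_k$ is empty by \eqref{sign} and $\Gamma_k=\Gamma_{k+1}$. In that case the two colors can be merged into one of weight $g_k+g_{k+1}$, and conversely a color can be split. A color with $g_k=0$ can be erased. These operations preserve admissibility and the cusps.

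\subsection{Position of the cusps}\label{S:pos}

{\it An admissible curve can have cusps only at the points $\pm b_k$.}

We may assume that the $h_k$ are distinct. There are four kinds of points to exclude.

$\bullet$ A real point other than $0,\pm b_k$ has an upper half-neighborhood inside some $S_k$. There $\im v_k>0$, so $v_k'\ne0$ at that point.

$\bullet$ Near a point of $\Gamma_k\cap\HH$, the function $\im x_k$ vanishes only on the simple arc $\Gamma_k$, by \eqref{sign}. So $x_k'\ne0$.

$\bullet$ Outside $\overline{D_1}$, the function $x_1$ has one simple pole and real boundary values. By the argument principle it takes each nonreal value exactly once, so it is univalent. The same holds for $x_n$ in $D_n$.

$\bullet$ For $z\in S_k$ with $0<k<n$ we use the argument of the Rad\'o--Kneser--Choquet theorem \cite{Dur}. Choose $t\in(0,1)$ such that $\varphi=\im\big((1-t)x_k+tx_{k+1}\big)$ vanishes at $z$. This function is positive on $\Gamma_k\cap\HH$, negative on $\Gamma_{k+1}\cap\HH$, and zero on the rest of $\partial S_k$. By the maximum principle, each point of $S_k$ where $\varphi>0$ is joined to $\Gamma_k\cap\HH$ within $\{\varphi>0\}$. All these points therefore lie in one component of $\{\varphi>0\}$, and likewise for $\varphi<0$. If $z$ were a critical point of $\varphi$, these two disjoint connected sets would alternate at least twice around $z$. This contradicts the Jordan curve theorem.

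\subsection{Stability}\label{S:stab}

{\it Let the $h_k$ be distinct. If an admissible curve has no cusp, then all nearby curves are admissible and have no cusp. Moreover
\begin{equation}\label{mu}
\rho_k(x)=\frac{\mu_k(x)}{2\pi}\sqrt{e_k^2-x^2},
\end{equation}
where $\mu_k$ is positive and analytic on $[-e_k,e_k]$, and $e_k,\mu_k$ depend analytically on the curve.}

Since $x_k$ is real on $\Gamma_k$ and on the real axis, $x_k'(b_k)=0$. As $b_k$ is not a cusp, we get $v_k'(b_k)\ne0$ and $b_k\ne b_{k\pm1}$. So the closed arcs are disjoint. By \eqref{sign}, $\im x_k$ vanishes in an upper half-neighborhood of $b_k$ only on $\Gamma_k$, whence $x_k''(b_k)\ne0$.

Thus the equation $x_k(z)=e_k\cos\theta$ parametrizes $\partial D_k$ analytically. The parametrization persists under perturbation, by the implicit function theorem for $\theta\ne0,\pi$ and by the Morse lemma at $\theta=0,\pi$. Along it, $\im v_k/\sin\theta$ is a positive, even, analytic function of $\theta$. This gives \eqref{mu} and the admissibility of nearby curves. They have no cusp by section \ref{S:pos}.

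\section{Solution up to the first singularity}\label{S:sol}

We first show that an admissible curve is determined by its first density. We then follow the formal solution along the real $T$ axis, and use the loop equation to control its limit.

\subsection{Uniqueness}\label{S:uniq}

{\it Two admissible curves with the same $h,g,T$ and the same $\rho_1$ coincide, and so do their arcs.}

Cauchy's formula outside $D_1$, together with \eqref{onG}, gives
\[
u_0=\lambda_1\int\frac{\rho_1(x)\,dx}{x_1-x}.
\]
So $\rho_1$ determines the plane algebraic curve traced by $(u_0,v_0)$. Its place where $u_0=0$ and $v_0=\infty$ is reached only at $z=\infty$, and there $v_0$ has a simple pole. The parametrization is therefore birational. Two such parametrizations differ by a M\"obius map that fixes $\infty$ and $0$, and this map is the identity since $v_0\sim z$.

The arcs are recovered one by one. The region $S_0$ is the unbounded component of $\{\im x_1>0\}\cap\HH$. If $h_k<h_{k+1}$, then $S_k$ is the component of $\{\im x_{k+1}>0\}\cap D_k\cap\HH$ adjacent to $\Gamma_k\cap\HH$.

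\subsection{Continuation and a priori bounds}

Assume that the $h_k$ are distinct. Rescaling $z$ and $x_k$ by $\sqrt T$ changes $(T,g)$ into $(1,Tg)$. At $g=0$ the curve $u_k=1/z$, $v_k=z$ is admissible and has no cusp; its arcs are half-circles of radii $1/\lambda_k$. By sections \ref{S:var} and \ref{S:stab}, the formal solution converges for small $T$ to an admissible curve without cusps.

Let $(0,T_*)$ be the largest interval along which this solution continues analytically through such curves. Differentiating \eqref{mom} and using \eqref{var}, we get $\partial_T\int x^j\rho_k\,dx=[z^0]x_k^j$. The moments vanish as $T\to0$. So \eqref{formal} and Pringsheim's theorem give $T_*\le T_c$, and for $T<T_*$
\begin{equation}\label{ident}
\int x^j\rho_k(x)\,dx=W_{k,j}(T),\qquad R=Te^{F''(T)}.
\end{equation}
In particular $e_k=\lim_jW_{k,2j}^{1/2j}$ is nondecreasing in $T$.

\medskip
{\it On $(0,T_*)$ we have}
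\begin{equation}\label{bounds}
\rho_k(x)\ge\frac{2T}{\pi e_k}\Big(1-\frac{x^2}{e_k^2}\Big)^{3/2},\qquad T\le e_k^2\le51\,nT,\qquad R\ge T .
\end{equation}

The last inequality is clear from \eqref{ident}. For the others, we drop the index $k$ where possible, and put $U(x)=2\,\mathrm{p.v.}\!\int\rho(y)\,dy/(x-y)$. By \eqref{mu}, $U$ extends analytically to a neighborhood of $[-e,e]$ and is analytic in $T$. For small $T$, the loop equation \eqref{loop} says that
\[
U(x)=x-\sum_lt_l(T)\,x^{l-1}.
\]
Apply Pringsheim's theorem first to each $t_l$ as a series in $T$, and then to the sum as a series in $x$. It shows that this expansion holds for all $T<T_*$, with a radius larger than $e$. The inversion formula for the finite Hilbert transform reads
\[
\mu(x)=\frac1\pi\int_{-e}^e\frac{U(x)-U(y)}{x-y}\,\frac{dy}{\sqrt{e^2-y^2}} .
\]
Hence $\mu(0)-\mu(x)$ is a series in $x^2$ with nonnegative coefficients, and its coefficient of $x^2$ is at least $t_4\ge g_k$. Since $\mu(e)\ge0$, we obtain
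\[
\mu(0)\,(1-x^2/e^2)\le\mu(x)\le\mu(0),\qquad g_ke^2\le\mu(0).
\]
The mass of $\rho$ is $T$, so $4T\le\mu(0)e^2\le16T/3$. This gives the bound on $\rho_k$, and also $g_kW_{k,4}\le g_kTe^4\le16T^2/3$. The bound on $\rho_k$ implies $Te^2/8\le W_{k,2}\le Te^2$. Comparison with \eqref{W2} gives $T\le e^2\le8T(1+16n/3)$.

\subsection{Compactness}\label{S:comp}

{\it Consider a sequence of admissible curves satisfying \eqref{bounds}, whose parameters $h,g,T$ converge, with $\lim T>0$. Then a subsequence converges, together with its arcs and densities, to an admissible curve satisfying \eqref{bounds}.}

Suppose that a Laurent polynomial has exponents in $[-d,d]$ and is bounded by $1$ on an arc from $1$ to $-1$. Then its coefficients are bounded in terms of $d$ alone: interpolate at points of the arc whose distances from $1$ are $j/4d$, for $0\le j\le2d$. Therefore
\begin{equation}\label{coef}
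\text{the coefficients of $x_k(b_kz)$ are at most $C_n\sqrt T$ in modulus,}
\end{equation}
where $C_n$ depends only on $n$. In particular $\lambda_1b_1$ and $R/(\lambda_nb_n)$ are bounded. So the $b_k$ stay away from $0$ and $\infty$, and we may assume that all coefficients converge.

The poles of $x_1$ at $\infty$ and of $x_n$ at $0$ keep the nested arcs in a compact subset of $\CC^*$. The parametrizations of $\Gamma_k$ by $x_k/e_k\in[-1,1]$ are equicontinuous. Otherwise the limit of $x_k$ would be constant on a nontrivial continuum, hence constant, whereas it takes both values $\pm e_k$. So the arcs converge uniformly along a subsequence. Conditions {\it i)} and {\it ii)} pass to the limit, the second thanks to \eqref{bounds}. Condition {\it iii)} does too, since winding numbers converge.

\subsection{The critical curve}\label{S:cc}

Let $T\uparrow T_*$. By monotone convergence, every limit curve has the moments $W_{k,j}(T_*)$. By sections \ref{S:uniq} and \ref{S:comp}, the curve and its arcs therefore converge. We call the limit the {\it critical curve}. It is admissible and satisfies \eqref{ident} and \eqref{bounds}.

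{\it The critical curve has a cusp}, for otherwise sections \ref{S:var} and \ref{S:stab} would continue the solution beyond $T_*$.

Our branch consists of nondegenerate solutions of the polynomial system \eqref{fix}. So its coefficients are algebraic functions of $T$. Being bounded, they have convergent expansions in nonnegative fractional powers of
\[
\tau=T_*-T .
\]

\section{Critical behaviour}\label{S:crit}

In this section the $h_k$ are distinct. By parity, it suffices to study a cusp $z_c>0$ of the critical curve. Let $m$ be its order.

\subsection{Classification of the cusps}\label{S:cusp}

Put $\zeta=z-z_c$. Let $\alpha_k,\beta_k,a_k$ be the coefficients of $\zeta^m$ in $u_k,v_k,x_k$. An arc $\Gamma_k$ that ends at $z_c$ is locally a branch of $\{\im x_k=0\}$, so it has a tangent direction there. By {\it iii)}, the angle of this direction is nondecreasing in $k$.

\medskip
{\it There are colors $k_1<\dots<k_{m-1}$ such that $\Gamma_{k_j}$ leaves $z_c$ at the angle $j\pi/m$, and}
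\begin{equation}\label{alt}
(-1)^ja_{k_j}<0 .
\end{equation}
{\it In particular $m\le n+1$.}

Indeed, $\im\zeta^m$ changes sign across the ray of angle $j\pi/m$. Suppose that no arc is tangent to this ray. Then a small sector around it lies in one $S_k$. Since $(\alpha_k,\beta_k)\ne0$, this contradicts \eqref{sign}.

Suppose that exactly one arc $\Gamma_k$ is tangent to the ray, and that $a_k=0$. Then $\beta_{k-1}=\beta_k\ne0$ by \eqref{shear}. But $\im v_{k-1}>0$ on one side of the ray and $\im v_k>0$ on the other, which is again a contradiction.

If two consecutive arcs $\Gamma_k,\Gamma_{k+1}$ are tangent to the ray, then $a_k$ and $a_{k+1}$ do not both vanish, being independent linear forms in $(\alpha_k,\beta_k)$. So in all cases some tangent arc has $a_k\ne0$. Its sign follows from $x_k\le e_k$ on $\Gamma_k$.

\medskip
Now let $y_k=\alpha_k\big(v_k-v_k(z_c)\big)-\beta_k\big(u_k-u_k(z_c)\big)$. {\it There is a constant $\kappa<0$ such that, for all $k$,}
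\begin{equation}\label{kappa}
y_k=\kappa\,\zeta^{m+1}+O(\zeta^{m+2}).
\end{equation}

The steps \eqref{shear} have Jacobian $1$, so all the $y_k$ agree up to $O(\zeta^{2m})$. By \eqref{onG}, $\im y_k=\pi a_k\rho_k$ on $\Gamma_k$. For $k=k_j$, the bound \eqref{bounds} then gives $|\im y_k|\ge c\,|\zeta|^{3m/2}$ on this arc near $z_c$. So the $y_k$ have a common leading term $\kappa\zeta^{m+d}$, with $\kappa\ne0$ and $1\le d\le m/2$.

Comparing the sign of $\im y_k$ along $\Gamma_{k_j}$ with \eqref{alt}, we find
\[
\kappa\,\sin(dj\pi/m)\le0,\qquad j=1,\dots,m-1 .
\]
The case $j=1$ gives $\kappa<0$. If $d\ge2$, then $m\ge4$. The least $j$ with $dj>m$ then satisfies $dj<2m$ and $j\le m/2+1\le m-1$, so it violates the inequality. Hence $d=1$.

\subsection{Scaling limit}\label{S:scal}

For $k=k_1$, put $x=(x_k-e_k(T_*))/a_k$ and $y=y_k/\kappa$. These are affine functions of $(u_k,v_k)$. We freeze their coefficients at the critical values, and evaluate them on the curve at $T<T_*$. By \eqref{var},
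\begin{equation}\label{string}
\partial_\tau x\;y'-x'\,\partial_\tau y=\frac1{|\kappa|\,z}.
\end{equation}
Let $z_0(\tau)$ be the zero of $\partial_z^{m-1}x$ near $z_c$. It is simple and real.

\medskip
{\it With $\epsilon=\tau^{1/2m}$ we have, locally uniformly in $\xi\in\CC$,}
\begin{equation}\label{scal}
\epsilon^{-m}\,x(z_0+\epsilon\xi)\to X(\xi),\qquad \epsilon^{-m-1}\,y(z_0+\epsilon\xi)\to Y(\xi),
\end{equation}
{\it where, for some $s>0$,}
\begin{equation}\label{cheb}
\xi=s(w+w^{-1}),\qquad X=s^m(w^m+w^{-m}),\qquad Y=s^{m+1}(w^{m+1}+w^{-m-1}).
\end{equation}

$\bullet$ {\it The exponent.} Let $p_j(\tau)$ and $q_j(\tau)$ be the Taylor coefficients of $x$ and $y$ at $z_0$. Let $\nu$ be the least of the numbers
\[
\frac{\operatorname{ord}_\tau p_j}{m-j}\quad(j<m),\qquad \frac{\operatorname{ord}_\tau q_j}{m+1-j}\quad(j\le m).
\]
It is positive by \eqref{kappa}. It is finite because there is no cusp for $\tau>0$.

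With $\epsilon=\tau^\nu$, the limits \eqref{scal} exist. They are real monic polynomials of degrees $m$ and $m+1$. They are not both monomials, and $X$ has no term $\xi^{m-1}$. The errors are convergent series in positive powers of $\tau$, so they still tend to zero after applying $\tau\partial_\tau$. Thus the left side of \eqref{string} equals
\[
\nu\,\tau^{2m\nu-1}\big(mXY'-(m+1)X'Y+o(1)\big).
\]
If the polynomial in parentheses were zero, then $Y^m=X^{m+1}$. Then $X$ and $Y$ would be powers of the same linear factor, hence both monomials. This is excluded. So $\nu=1/2m$, and we obtain the scaling equation of \cite{DKK},
\begin{equation}\label{XY}
mXY'-(m+1)X'Y=c,\qquad c>0 .
\end{equation}

$\bullet$ {\it All zeros of $X$ and $Y$ are real.} Every $x_k$ is a fixed polynomial in $(x,y)$, so that
\begin{equation}\label{xk}
x_k(z_0+\epsilon\xi)=x_k(z_c)|_{T_*}+\epsilon^m\big(a_kX(\xi)+o(1)\big).
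\end{equation}
For $k=k_j$, the derivative $x_k'$ has exactly $m-1$ zeros near $z_c$. By \eqref{xk} they all lie within $O(\epsilon)$ of $z_0$. One of them is $b_k(T)$. Along a subsequence, $(b_{k_j}-z_0)/\epsilon$ therefore tends to a real zero $\xi_j$ of $X'$, and $\xi_1\ge\dots\ge\xi_{m-1}$.

By \eqref{XY}, $X(\xi_j)\ne0$. Since $e_k(T)\le e_k(T_*)$, equations \eqref{xk} and \eqref{alt} give $(-1)^jX(\xi_j)>0$. Hence $X$ has $m$ simple real zeros. At these zeros $Y=-c/((m+1)X')$, which alternates in sign and is negative at the largest one. Hence $Y$ has $m+1$ simple real zeros. The $\xi_j$ are all the zeros of $X'$, so no subsequence was needed.

$\bullet$ {\it Such a solution is unique.} By \eqref{XY}, the function $Y^m/X^{m+1}$ has logarithmic derivative $c/XY$. So it is ramified only at the zeros of $X$, at those of $Y$, and at $\xi=\infty$, where it equals $1$. The preimage of $[-\infty,0]$ is a connected bipartite plane graph, which determines the function up to an affine change of $\xi$ (Riemann's existence theorem, see \cite{LZ}).

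The vertices of this graph are the zeros of $X$, of degree $m+1$, and the zeros of $Y$, of degree $m$. All bounded faces are digons, so it is a tree with multiple edges. Complex conjugation fixes every vertex and reverses the cyclic order of its neighbors. So each vertex has at most two neighbors, and the tree is a path. The degrees then force the multiplicities $m,1,m-1,2,\dots,1,m$.

The polynomials \eqref{cheb} have real zeros and satisfy \eqref{XY} with $c=2m(m+1)s^{2m}$. Since $X$ is real-rooted and has no term $\xi^{m-1}$, the affine change is a real dilation. This proves \eqref{cheb}, and $\xi_j=2s\cos(j\pi/m)$.

\subsection{Singularity of the free energy}

We need two residue formulas. For the first, let $\psi(z,\tau)$ be holomorphic in a small fixed disc around $z_c$, and suppose that $\epsilon^{-r}\psi(z_0+\epsilon\xi)\to\Psi(\xi)$ locally uniformly. The zeros of $x'$ in the disc are simple and lie at $z_0+\epsilon(\xi_j+o(1))$. There $\partial_Tx\sim-\epsilon^mX(\xi_j)/2\tau$ and $x''\sim\epsilon^{m-2}X''(\xi_j)$. Using \eqref{cheb} we get
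\begin{equation}\label{loc}
\frac1{2\pi i}\oint_{z_c}\frac{\partial_Tx}{x'}\,\psi\,\frac{dz}{z^2}
=\frac{\epsilon^{2+r}}\tau\Big(\frac{2s^2}{m^2z_c^2}\sum_{j=1}^{m-1}\sin^2\frac{j\pi}m\;\Psi(\xi_j)+o(1)\Big).
\end{equation}

For the second, let $\delta$ be the derivative of the curve in a fixed direction of $(T,g)$. Let $\psi$ be an even polynomial in $z$, with degree and coefficients bounded as $\tau\to0$. Then, for a large fixed $K$,
\begin{equation}\label{glob}
\frac1{2\pi i}\oint_{|z|=K}\frac{\delta x_1}{x_1'}\,\psi\,\frac{dz}{z^2}
=-\psi(0)\,\delta\log R+2\sum_{\text{cusps }z_c>0}\frac1{2\pi i}\oint_{z_c}\frac{\delta x}{x'}\,\psi\,\frac{dz}{z^2}+O(1),
\end{equation}
where $x$ is the function attached to $z_c$ in section \ref{S:scal}.

To prove this, call {\it coordinate} any fixed nonconstant affine function $p$ of one of the pairs $(u_k,v_k)$. By \eqref{area}, $p'$ does not vanish identically on the critical curve. For two coordinates $p,q$ of the same pair, $\delta p/p'-\delta q/q'$ is a constant multiple of $\Omega_k/p'q'$, and $\Omega_k$ is bounded by \eqref{var}. Moreover $x_k$ is a coordinate of two consecutive pairs. So any two of the functions $\delta p/p'$ differ by $O(1)$, on any fixed contour that avoids a certain finite set.

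Now shrink $|z|=K$ to small fixed circles, around $0$ and around the zeros of $x_1'$ on the critical curve. Around $0$ we use the coordinate $x_n$, for which $\delta x_n/x_n'=-z\,\delta\log R+O(z^3)$. Around a point that is not a cusp we use a coordinate with $p'\ne0$, and get no contribution. Around a cusp we use $x$, and $\pm z_c$ contribute equally by parity. This gives \eqref{glob}.

\medskip
Take $\delta=\partial_T$ and $\psi=1$. The left side of \eqref{glob} vanishes, since $\delta x_1/x_1'=O(1/z)$ at infinity. By \eqref{loc}, each cusp contributes a positive term. From now on $m$ denotes the highest order of a cusp. We have obtained
\begin{equation}\label{sing}
F'''(T)=\partial_T\log R-\frac1T\sim C_0\,\tau^{1/m-1},\qquad C_0>0 .
\end{equation}
In particular $T_*=T_c$.

\subsection{Asymptotics of the coefficients}\label{S:ap}

Let all $g_k$ be positive. {\it The series $Z$ is analytic at every $T_0\ne T_c$ with $|T_0|=T_c$, jointly in $T$ and $g$.}

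Call {\it tadpole} a non-root vertex with a loop that bounds a face of degree one. Erase all tadpoles simultaneously, joining the two remaining edges at each of them. This leaves a rooted 4-regular map, with $V$ vertices say. To go back, one inserts a sequence of tadpoles on each edge, each on either side. This replaces the edge weight $G$ by
\[
\tilde G=\sum_{j\ge0}\big(2T\,G\operatorname{diag}(g)\big)^jG .
\]
The exceptions are the loops of tadpoles of the smaller map, which must receive an insertion and get the weight $\tilde G-G$. They are at most $V-1$ of the $2V$ edges.

The entries of $\tilde G$ are rational in $T$, have positive coefficients, and are comparable to each other for $T>0$. They stay bounded as $T\uparrow T_c$, because $Z(T_c)<\infty$. So they are analytic in a larger disc, and $|\tilde G_{ab}(T_0)|<\tilde G_{ab}(T_c)$. Hence there are $\eta>0$ and a complex neighborhood of $(T_0,g)$ in which
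\begin{itemize}
\item the entries of $\tilde G$ are at most $1-2\eta$ times their values at $(T_c,g)$, in modulus;
\item $T$, $Tg_k$ and the entries of $\tilde G-G$ are at most $1+\eta$ times their values at $(T_c,g)$, in modulus.
\end{itemize}
Since $(1+\eta)^{2V+1}(1-2\eta)^{V+1}\le1$, the sum over the smaller maps is dominated there by its value at $(T_c,g)$. This proves analyticity.

The series $F'''$ is thus algebraic, and $T_c$ is its only singularity of smallest modulus. The transfer theorem \cite{FS} applies to \eqref{sing} and gives \eqref{main}. This completes the proof of (I) and (II).

\section{The multicritical point}\label{S:multi}

Rather than solving the multicriticality equations, we look for $n$ distinct positive cusps with prescribed spacing. Then we let the spacing tend to zero.

\subsection{Dependence on the parameters}

By merging colors with equal $h_k$, the critical curve is defined for all $h_1\le\dots\le h_n$ and all $g\ge0$ with $\sum g_k=1$. {\it It depends continuously on $(h,g)$, and so do the points $b_k$.}

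For bounded $h$, recoloring one 4-valent vertex changes the product of the edge weights by a bounded factor. Changing $g$ at one vertex at a time, we see that a sufficiently small change of $(h,g)$ multiplies the spin sum of any map with $E$ edges by a factor between $(1+\eta)^{-E}$ and $(1+\eta)^E$, with $\eta$ as small as we like. So $T_c$ is continuous, and the $W_{k,j}$ are continuous on $\{T<T_c\}$.

By \eqref{coef}, $\partial_TW_{k,j}=[z^0]x_k^j$ is locally uniformly bounded up to $T_c$. Hence $W_{k,j}(T_c)$ is continuous as well. Sections \ref{S:comp} and \ref{S:uniq} now give the claim.

\medskip
Let $\ell_k=h_{k+1}-h_k$ and $r_k=b_{k+1}/b_k\in(0,1]$. {\it There is $L$, depending only on $n$, such that}
\begin{equation}\label{faces}
r_k=1\ \text{ if }\ell_k=0,\qquad r_k<\tfrac12\ \text{ if }\ell_k\ge L .
\end{equation}
The first assertion was seen in section \ref{S:adm}. If $r_k\ge1/2$, then by \eqref{coef} both $x_k(b_kz)$ and $x_{k+1}(b_kz)$ have coefficients $O(\sqrt T)$, with a constant that depends only on $n$. On the other hand \eqref{area} gives
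\[
\frac1{2\pi i}\oint x_k\,dx_{k+1}=2T\sinh\ell_k .
\]
So $\ell_k$ is bounded in terms of $n$.

\subsection{Merging the cusps}

Let $n\ge2$. Let $\mathcal P$ be the compact convex set of all $(\ell,g)$ with
\[
\ell_k=\ell_{n-k}\in[0,L],\qquad g_k=g_{n+1-k}\ge0,\qquad\sum_kg_k=1,
\]
the $h_k$ being centered at $0$. On the critical curve define
\[
\eta_k=|u_0'(b_k)|+|v_0'(b_k)|+|u_0'(b_{n+1-k})|+|v_0'(b_{n+1-k})| .
\]

For symmetric parameters, the functions $\tilde u_k(z)=v_{n-k}(R/z)$ and $\tilde v_k(z)=u_{n-k}(R/z)$ again form an admissible curve. Its densities are $\rho_{n+1-k}=\rho_k$. By section \ref{S:uniq} it is the same curve. So for all $T\le T_c$,
\begin{equation}\label{sym}
x_{n+1-k}(z)=x_k(R/z),\qquad \Gamma_{n+1-k}=\{R/\bar z:\ z\in\Gamma_k\},\qquad b_k\,b_{n+1-k}=R .
\end{equation}
Thus $r_k=r_{n-k}$, and $\eta_k=0$ exactly when $b_k$ is a cusp.

At each point of $\mathcal P$ {\it there is a color with $g_k>0$ and $\eta_k=0$.} Indeed, erase the colors of weight zero. The curve is still admissible and has a cusp by section \ref{S:cc}. By section \ref{S:pos}, one of the remaining $b_k$ is a cusp.

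Fix $r\in[\frac12,1)$. Let $\Pi$ be the projection of $\mathbb R$ onto $[0,L]$. The map
\[
\ell_k\mapsto\Pi(\ell_k+r_k-r),\qquad g_k\mapsto\frac{g_k+\eta_k}{1+\sum_l\eta_l}
\]
sends $\mathcal P$ continuously to itself, so it has a fixed point by Brouwer's theorem. By \eqref{faces}, no $\ell_k$ equals $0$ or $L$ at a fixed point, and therefore all $r_k$ equal $r$. Moreover $\eta_k=g_k\sum_l\eta_l$ for all $k$. Taking the color found above, we see that all $\eta_l$ vanish. So $u_0'$ and $v_0'$ both vanish at the $n$ distinct points
\[
b_1,\ rb_1,\ \dots,\ r^{n-1}b_1 .
\]

Now let $r\to1$, and take a limit of fixed points in $\mathcal P$. By continuity, its critical curve has a cusp of order at least $n+1$. Erase the colors of weight zero and merge those with equal $h_k$, and let $n'$ colors remain. Section \ref{S:cusp} bounds the order by $n'+1$. Hence $n'=n$: all weights are positive, the $h_k$ are distinct, and $m=n+1$.

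For $n=1$, the value $m=2$ is forced by (I). This proves (III).

\subsection{The magnetization}

Consider any symmetric point with $m=n+1\ge3$. Then $k_j=j$, so at $T_c$ all $b_k$ coincide. The only positive cusp is $z_c=\sqrt R$.

Replace $g_k$ by $g_ke^{Bh_k}$, and let $\delta=\partial_B$ at $B=0$. In \eqref{var} we then have $H=\frac14\sum_kh_kg_kx_k^4$. Put $\psi=zH_+'$. From $g_k\partial_{g_k}F=\frac14g_kW_{k,4}$ and \eqref{formal}, continued along $(0,T_c)$, we get
\[
\partial_T\partial_B^2F=[z^0]\sum_kh_kg_kx_k^3\,\delta x_k+O(1)
=\frac1{2\pi i}\oint_{|z|=K}\frac{\delta x_1}{x_1'}\,\psi\,\frac{dz}{z^2}+O(1).
\]
In the last step we replaced each $\delta x_k/x_k'$ by $\delta x_1/x_1'$, and dropped $H_-'$, whose term has no residue at infinity.

For $T<T_c$, the functions $x'$ and $y'$ have no common zero. Comparing \eqref{var} for $\delta$ and for $\partial_T$, we get $\delta x=z\,\Omega_1\,\partial_Tx$ at the zeros of $x'$. So \eqref{glob} gives
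\begin{equation}\label{FBB}
\partial_T\partial_B^2F=\frac2{2\pi i}\oint_{z_c}\frac{\partial_Tx}{x'}\,z\,\Omega_1\,\psi\,\frac{dz}{z^2}+O(1).
\end{equation}

For $z=z_0+O(\epsilon)$, all $x_k'$ are $O(\epsilon^{m-1})=o(\epsilon)$ by \eqref{xk}. Hence $z\Omega_1=\psi+o(\epsilon)$ there. Next, $\sqrt R=\sqrt{b_1b_n}=z_0+o(\epsilon)$, because $\xi_1+\xi_{m-1}=0$. By \eqref{sym} we have $H(R/z)=-H(z)$, which gives $H_+'=H_-'=H'/2=o(\epsilon)$ at $z=\sqrt R$. Altogether $H_+'(z_c)=0$ on the critical curve, and
\begin{equation}\label{Psi}
\epsilon^{-2}\,(z\,\Omega_1\psi)(z_0+\epsilon\xi)\to\big(z_cH_+''(z_c)\big)^2\,\xi^2 .
\end{equation}

It remains to show that $H_+''(z_c)\ne0$ on the critical curve. Define
\[
\Phi=\frac14\sum_kh_kg_k\Phi_k,\qquad
\Phi_k=\begin{cases}\ \ \im\,[x_k^4]_{>0}&\text{in }D_k,\\ -\im\,[x_k^4]_{<0}&\text{outside }D_k.\end{cases}
\]
Each $\Phi_k$ is continuous, vanishes on both axes, and is harmonic off $\partial D_k$. Since $x_k$ is odd and real, $\Gamma_k$ meets the imaginary axis only where $x_k=0$. So $x_k>0$ on the part of $\Gamma_k$ in the open first quadrant. Near this part, \eqref{sign} shows that $\Phi_k$ is a harmonic function minus $\max(0,\im x_k^4)$. Thus $\Phi_k$ is superharmonic in the first quadrant, and not harmonic across $\Gamma_k$.

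By \eqref{sym}, $\Phi$ is odd under $z\mapsto R/\bar z$, so it vanishes on the circle $|z|=z_c$. If $h_k\ne0$, the arc $\Gamma_k\cap\HH$ is disjoint from its mirror image, hence from that circle. By {\it iii)}, it lies inside the circle if $h_k>0$ and outside if $h_k<0$.

So in the quarter disc $\{|z|<z_c,\ 0<\arg z<\pi/2\}$, the function $\Phi$ is superharmonic, is not harmonic, and vanishes on the boundary. It is therefore positive, and near the boundary it dominates a positive multiple of a Green function. The boundary has a right angle at $z_c$, so $\Phi\ge c\,|\zeta|^2$ along the bisector. On the other hand $\Phi=\im H_++O(|\zeta|^m)$, with $m\ge3$ and $H_+'(z_c)=0$. Hence $H_+''(z_c)\ne0$.

Now \eqref{loc}, \eqref{FBB} and \eqref{Psi} give
\begin{equation}
\sum_N\frac{N+2}{4N}\,Z_N\,\langle\mathcal M^2\rangle_N\,T^{N+1}=\partial_T\partial_B^2F\sim C_1\,\tau^{2/m-1},\qquad C_1>0 .
\end{equation}
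This series is algebraic. By section \ref{S:ap} it has no other singularity on $|T|=T_c$. The transfer theorem gives $Z_N\langle\mathcal M^2\rangle_N\sim C_2T_c^{-N}N^{-2/m}$ with $C_2>0$, and division by \eqref{main} proves (IV).

\subsection{Example: the tricritical point}

Let $n=3$ and $h=(-\ell,0,\ell)$, and rescale $z$ so that $z_c=1$. By \eqref{sym} and the condition $m=4$,
\[
x_2=A\,p,\qquad p=9(z+z^{-1})-(z^3+z^{-3}).
\]
From \eqref{shear} we have $x_1+x_3=2x_2\cosh\ell-2g_2x_2^3\sinh\ell$, which we write as $A'(ap-p^3)$. Recall that $x_3(z)=x_1(1/z)$ and that $x_1$ contains no power above $z$. Requiring a triple zero of $x_1'$ at $z=1$ gives $a=492$ and
\[
x_1=A'\big(567z+1863z^{-1}-732z^{-3}+216z^{-5}-27z^{-7}+z^{-9}\big).
\]
Finally $x_2-e^\ell x_1+2g_1x_1^3\sinh\ell$ is proportional to $u_0$, so it has no positive powers. These conditions give
\begin{equation}
e^{2\ell}=\frac{6775}{441},\qquad \frac{g_2}{g_1}=\frac{132^4}{7\cdot6775^2}\approx0.945,\qquad g_3=g_1 .
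\end{equation}
This is the only symmetric candidate, so by (III) it is a point with $m=4$. There $Z_N\sim CT_c^{-N}N^{-9/4}$ and $\langle\mathcal M^2\rangle_N\sim C'N^{7/4}$.

For $n=2$ the same computation gives $x_1\propto3z+6z^{-1}-z^{-3}$ and $e^{h_2-h_1}=4$, which is Kazakov's critical temperature \cite{Kaz}.

\section{Conclusion}\label{S:concl}

With positive quartic weights, the chain of $n$ matrices has only the exponents $\gamma=-1/m$ with $m\le n+1$, and it reaches $m=n+1$. For this ferromagnet, $m-1$ spin values are therefore necessary and sufficient for the $(m,m+1)$ point, as the Landau--Ginzburg picture predicts. The exotic scaling solutions of \cite{DKK} never occur.

The identification with the minimal model is made here through $\gamma$, the scaling curve and the magnetic exponent. We have not computed the exponents of the higher powers of the order parameter, nor shown that the multicritical point is unique. Higher genera should be accessible by combining \eqref{cheb} with the recursion of \cite{EP}.

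\end{document}
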